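\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Cu}{\mathcal{Q}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\kql}{\bm{\Gamma}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[The exact growth of Elton's threshold function]{The exact growth of the threshold function of nearly unconditional bases}
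\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Berasategui proved that a basis which is $L$-quasi-greedy for largest coefficients is nearly unconditional, and that in Banach spaces its threshold function satisfies $\phi(a)=O(a^{-L})$. We find the best possible bound for $\phi(a)$, for every $L$ and every $a$, and show that a single Schauder basis attains it at all thresholds. For $L>1$ the bound has order $a^{-d}$, where $1-1/L=(d/(d+1))^{1+1/d}$. We also characterize, up to equivalence, the functions that occur as threshold functions, and we realize all of them in Hilbert space. These results answer a problem of Albiac, Ansorena and Temlyakov on non-logarithmic growth, and a question of Albiac, Ansorena and Berasategui on renormings.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A normalized weakly null sequence need not have an unconditional subsequence \cite{MR1977}. Elton \cite{Elton1978} showed that it does have a subsequence for which the coordinate projections are under control, provided that one projects only on coefficients lying above a fixed threshold. This property, known as near unconditionality, entered greedy approximation through the work of Dilworth, Kalton and Kutzarova \cite{DKK2003}. Our subject is the rate at which the control deteriorates as the threshold tends to zero.

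Let $\XX$ be a Banach or quasi-Banach space over the real or complex field $\FF$. As in \cite{AAB2023}, a \emph{basis} of $\XX$ is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span which admits a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. Let $\Cu$ be the set of all $f\in\XX$ with $\sup_n\abs{\xx_n^*(f)}\le1$. For $f\in\XX$ and $a>0$, the set
\[
A(f,a)=\{n\in\NN\colon \abs{\xx_n^*(f)}\ge a\}
\]
is finite. We write $\varepsilon(f)$ for the sequence of signs of the coefficients of $f$. Given a finite set $A$ and unimodular scalars $\varepsilon=(\varepsilon_n)$, we put
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad \Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n.
\]
For $0<a\le1$, the \emph{threshold functions} $\phi(a)$, $\theta(a)$ and $\rho(a)$ are the least constants such that, for all $f\in\Cu$,
\begin{align*}
\norm{S_A(f)}&\le\phi(a)\norm{f}\quad\text{for every }A\subset A(f,a),\\
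\norm{S_{A(f,a)}(f)}&\le\theta(a)\norm{f},\\
a\norm{\Ind_{\varepsilon(f),A(f,a)}}&\le\rho(a)\norm{f}.
\end{align*}
Clearly $\theta\le\phi$, and $\phi$ is non-increasing. The basis is \emph{nearly unconditional} if $\phi$ takes finite values. Boundedness of $\phi$, $\theta$ and $\rho$ amounts, respectively, to $\XB$ being unconditional, quasi-greedy \cite{KT1999} and truncation quasi-greedy \cite{AABBL2022}.

The basis is \emph{$L$-quasi-greedy for largest coefficients} ($L$-QGLC) if
\[
\norm{\Ind_{\varepsilon,A}}\le L\norm{\Ind_{\varepsilon,A}+g}
\]
whenever $A$ is finite and $g\in\Cu$ has null coefficients on $A$. The least such $L$ is denoted by $\kql$, so that $\kql=\phi(1)$. The main theorem of Albiac, Ansorena and Berasategui \cite[Theorem 2.6]{AAB2023} states that an $L$-QGLC basis of a $p$-Banach space is nearly unconditional, with $\phi(a)\le Ca^{-d}$ for some $C$ and $d$ depending on $L$ and $p$. For Banach spaces they obtained \cite[Theorem 2.10]{AAB2023}
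\begin{equation}\label{eq:old}
\phi(a)\le (L+1)a^{-L}-1,\qquad \rho(a)\le La^{-L}.
\end{equation}

Truncation quasi-greedy bases of Banach spaces satisfy the much better estimate $\phi(a)\le C(1-\log a)$ \cite[Theorem 6.5]{AAB2023b}. The same three authors later constructed nearly unconditional bases that are not truncation quasi-greedy \cite{AAB2024}. To our knowledge, however, \eqref{eq:old} has remained the best general estimate, and it was not known whether any power of $1/a$ is really needed. The existence of a nearly unconditional basis whose threshold function fails to have logarithmic growth is Problem 8 in the survey of Albiac, Ansorena and Temlyakov \cite{AAT2025}.

In Section~\ref{sect:main} we solve the extremal problem behind \eqref{eq:old}. For each $L\ge1$ we compute the largest values that $\phi(a)$, $\theta(a)$ and $\rho(a)$ can take for an $L$-QGLC basis of a Banach space, and we construct one Schauder basis that attains all of them (Theorem~\ref{thm:main}). For $L>1$ these values have order $a^{-d}$, where $d=d(L)$ is the positive solution of
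\begin{equation}\label{eq:d}
1-\frac1L=\left(\frac{d}{d+1}\right)^{1+1/d}.
\end{equation}
The exponent $d(L)$ is always smaller than $L$, and it tends to $0$ as $L\to1$; for instance, $d(4/3)=1$. In $p$-Banach spaces we obtain an exponent that is linear in $L$, which is the optimal order.

Section~\ref{sect:char} answers the question, raised in \cite[Section 3]{AAB2023}, of which functions are equivalent to the function $\phi$ of some basis. Submultiplicativity up to a constant turns out to be the only obstruction. In Section~\ref{sect:renorm} we give a negative answer to the renorming problem \cite[Question 5.2]{AAB2023}, and we show that the answer is positive for truncation quasi-greedy bases. Section~\ref{sect:questions} lists some questions that remain.

Our terminology follows \cite{AABW2021}. We write $F\lesssim G$ if $F\le CG$ for some constant $C$, and $F\approx G$ if $F\lesssim G\lesssim F$. All results hold over both scalar fields. Statements in \cite{AAB2023,AAB2023b,AAB2024,AAT2025} are cited with the numbering of the arXiv versions.

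\section{Optimal estimates for the threshold functions}\label{sect:main}\noindent
Fix $L\ge1$ and set $\gamma=1-1/L\in[0,1)$. The extremal bounds are expressed through the function $u\colon[0,\infty)\to(0,\infty)$ given by
\begin{equation}\label{eq:u}
u(x)=1\quad\text{if }0\le x\le L,\qquad
x\,u(x)=1+\int_0^{\gamma x}u(s)\,ds\quad\text{if }x\ge L.
\end{equation}
The two formulas agree at $x=L$. If $L=1$, then $u(x)=1/x$ for $x\ge1$. If $L>1$, then \eqref{eq:u} determines $u$ successively on the intervals $[0,L\gamma^{-k}]$, $k\in\NN$. In both cases $u$ is continuous, and
\[
u(x)=\frac1x+\gamma\int_0^1u(\gamma xs)\,ds,\quad x\ge L.
\]
By induction on the same intervals, $u$ is strictly decreasing on $[L,\infty)$. Its limit $\ell$ at infinity satisfies $\ell=\gamma\ell$, so $\ell=0$. We also note that $u(x)\ge1/x$ for $x\ge L$.

Let $m\colon(0,1]\to[L,\infty)$ be the inverse of $u|_{[L,\infty)}$. Since $\{u\ge s\}=[0,m(s)]$ for $0<s\le 1$, Fubini's theorem gives
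\begin{equation}\label{eq:cake}
\int_0^yu(s)\,ds=y\,u(y)+\int_{u(y)}^1m(s)\,ds,\quad y\ge0.
\end{equation}
For $0<a\le1$ we define
\[
R_L(a)=a\,m(a),\qquad
\Phi_L(a)=\int_0^{m(a)}u(s)\,ds=a\,m(a)+\int_a^1m(s)\,ds.
\]
Thus $\Phi_L(1)=L$, while $R_1(a)=1$ and $\Phi_1(a)=1-\log a$. The first lemma gives the size of these functions for $L>1$.

\begin{lemma}\label{lem:asymp}
Equation \eqref{eq:d} defines an increasing bijection $L\mapsto d(L)$ from $(1,\infty)$ onto $(0,\infty)$. For each $L>1$ we have $L-1<d(L)<L$ and
\[
R_L(a)\approx\Phi_L(a)\approx a^{-d(L)},\quad 0<a\le1.
\]
\end{lemma}

\begin{proof}
With $\kappa=d/(d+1)$, equation \eqref{eq:d} reads $\gamma=\kappa^{1/\kappa}$. The map $\kappa\mapsto\kappa^{1/\kappa}$ is an increasing bijection of $(0,1)$ onto itself, which proves the first assertion. Since $\gamma<\kappa$, we have $L<d+1$. The inequality $d<L$ is obvious if $d\le1$. If $y:=1/d<1$, it follows from
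\[
-\log\gamma=(1+y)\log(1+y)\le y+\frac{y^2}{2}<-\log(1-y).
\]

Set $U(x)=1+\int_0^xu(s)\,ds$. Both $U$ and $x\mapsto x^\kappa$ solve the linear equation
\[
W'(x)=\frac{W(\gamma x)}{x},\quad x\ge L,
\]
the former by \eqref{eq:u} and the latter because $\gamma^\kappa=\kappa$. A solution that is nonnegative on $[\gamma L,L]$ is, by induction, nonnegative on every interval $[\gamma L,L\gamma^{-k}]$. Hence, if $c_1,c_2>0$ are chosen so that $c_1x^\kappa\le U(x)\le c_2x^\kappa$ on $[\gamma L,L]$, these inequalities hold for all $x\ge\gamma L$.

For $x=m(a)$ we obtain $R_L(a)=ax=U(\gamma x)\approx x^\kappa$. Therefore $x\approx a^{-1/(1-\kappa)}$ and $x^\kappa\approx a^{-d}$. Since $R_L(a)\le\Phi_L(a)\le U(x)$, the lemma follows.
\end{proof}

Given $f\in\Cu$, we consider the non-increasing function
\[
M_f(t)=\max\left\{\norm{\Ind_{\varepsilon(f),B}}\colon B\subset A(f,t)\right\},\quad 0<t\le1.
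\]
We estimate it by truncating the large coefficients of $f$ and, at the same time, raising the small ones on a maximizing set. These two perturbations are used separately in \cite[Lemma 2.2 and Theorem 2.6]{AAB2023}, and maximizing subsets appear in \cite[Section 2]{AAB2024}. Performing both at a freely chosen level gives an inequality that will prove to be sharp.

\begin{lemma}\label{lem:key}
Let $\XB$ be an $L$-QGLC basis of a Banach space, and let $f\in\Cu$. Then
\begin{equation}\label{eq:key}
(t-\gamma\tau)M_f(t)\le\norm{f}+\int_\tau^1M_f(s)\,ds,\quad 0<t\le\tau\le1.
\end{equation}
Consequently, $M_f(t)\le m(t)\norm{f}$ for all $0<t\le1$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\varepsilon(f)$ and $c_n=\abs{\xx_n^*(f)}$. Choose $B\subset A(f,t)$ with $\norm{\Ind_{\varepsilon,B}}=M_f(t)$, and set
\begin{equation}\label{eq:g}
g=f-\sum_{n}(c_n-\tau)_+\,\varepsilon_n\xx_n+\sum_{n\in B}(\tau-c_n)_+\,\varepsilon_n\xx_n.
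\end{equation}
Both sums are finite. We have $\xx_n^*(g)=\tau\varepsilon_n$ for $n\in B$, and $\abs{\xx_n^*(g)}\le\tau$ for all $n$. Hence,
\begin{equation}\label{eq:gbound}
\tau M_f(t)\le L\norm{g}.
\end{equation}
On the other hand,
\[
g=f-\int_\tau^1\Ind_{\varepsilon,A(f,s)}\,ds+\int_t^\tau\Ind_{\varepsilon,B\setminus A(f,s)}\,ds,
\]
so that
\[
\frac{\tau}{L}M_f(t)\le\norm{f}+\int_\tau^1M_f(s)\,ds+(\tau-t)M_f(t).
\]
This is \eqref{eq:key}.

For $x\ge L$, let $k(x)$ be the least positive integer $k$ with $\gamma^kx\le L$. We prove that $M_f(u(x))\le x\norm{f}$ by induction on $k(x)$. Set $t=u(x)$ and $\tau=u(\gamma x)\ge t$. By \eqref{eq:cake} and \eqref{eq:u},
\begin{equation}\label{eq:exact}
1+\int_\tau^1m(s)\,ds=1+\int_0^{\gamma x}u(s)\,ds-\gamma x\tau=(t-\gamma\tau)x.
\end{equation}
In particular, $t-\gamma\tau>0$.

If $k(x)=1$, then $\tau=1$. If $k(x)>1$, every $s\in(\tau,1]$ satisfies $m(s)<\gamma x$, whence $k(m(s))<k(x)$, and the induction hypothesis gives $M_f(s)\le m(s)\norm{f}$. In either case, \eqref{eq:key} and \eqref{eq:exact} yield
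\[
(t-\gamma\tau)M_f(t)\le(t-\gamma\tau)x\norm{f}.\qedhere
\]
\end{proof}

Our examples are assembled from finite-dimensional pieces. Given any norm on $\FF^N$, we define $\phi$, $\theta$ and $\rho$ with respect to the unit vectors, whatever their norms may be. These functions are at least $1$, and they do not change when the norm is multiplied by a constant. The defining inequalities split over the components of a direct sum. Hence, each threshold function of an $\ell_q$-sum, $1\le q<\infty$, is the supremum of those of the summands.

The next lemma produces normalized Schauder bases without altering the threshold functions. Its use of many small copies of a vector is reminiscent of Pe{\l}czy\'nski's argument in \cite{Pel1971}.

\begin{lemma}\label{lem:transfer}
Let $(\YY_j)_j$ be a countably infinite family of spaces $\FF^{N_j}$, each endowed with a norm, and let $\phi_j$, $\theta_j$ and $\rho_j$ be their threshold functions. There is a reflexive Banach space with a normalized Schauder basis for which $\phi=\sup_j\phi_j$, $\theta=\sup_j\theta_j$ and $\rho=\sup_j\rho_j$.
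\end{lemma}

\begin{proof}
Consider one of the spaces, say $\YY=(\FF^N,\norm{\cdot})$. After rescaling the norm, there is $K\in\NN$ with $\norm{y}_\infty\le\norm{y}\le K\norm{y}_\infty$ for all $y$. On $(\FF^N)^K$ we define
\[
\norm{z}_*=\max\left\{\norm{z}_\infty,\ \frac1K\sum_{k=1}^K\norm{y_k}\right\},\quad z=(y_1,\dots,y_K).
\]
The unit vectors, which we order block after block, have norm one. A partial sum of $z$ has the form $(y_1,\dots,y_{k-1},y',0,\dots,0)$ with $\norm{y'}\le K\norm{z}_\infty$. So the basis constant is at most $2$.

The inequalities defining the threshold functions hold for $\norm{\cdot}_\infty$ with constant $1$, and those for $\YY$ can be added over the $K$ blocks. Hence, the threshold functions of $\norm{\cdot}_*$ do not exceed those of $\YY$. The reverse inequalities follow from $\norm{(y,\dots,y)}_*=\norm{y}$. The $\ell_2$-sum of the spaces obtained in this way from the spaces $\YY_j$ has the required properties.
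\end{proof}

\begin{theorem}\label{thm:main}
Let $L\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{it:upper} Every $L$-QGLC basis of a Banach space satisfies
\[
\theta(a)\le\phi(a)\le\Phi_L(a)\quad\text{and}\quad\rho(a)\le R_L(a),\qquad 0<a\le1.
\]
\item\label{it:lower} There is a reflexive Banach space with a normalized Schauder basis such that $\kql=L$ and
\[
\theta(a)=\phi(a)=\Phi_L(a)\quad\text{and}\quad\rho(a)=R_L(a),\qquad 0<a\le1.
\]
\end{enumerate}
In particular, for $L>1$, the estimate $\phi(a)\lesssim a^{-d}$ holds for all $L$-QGLC bases of Banach spaces if and only if $d\ge d(L)$.
\end{theorem}

\begin{proof}
Let $f\in\Cu$ and $A\subset A(f,a)$. We have
\[
S_A(f)=a\Ind_{\varepsilon(f),A}+\int_a^1\Ind_{\varepsilon(f),A\cap A(f,s)}\,ds.
\]
By Lemma~\ref{lem:key}, $\norm{S_A(f)}\le\Phi_L(a)\norm{f}$ and $a\norm{\Ind_{\varepsilon(f),A}}\le R_L(a)\norm{f}$. This proves \ref{it:upper}.

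To prove \ref{it:lower}, fix $h\in\{1/i\colon i\in\NN\}$ and $r\in\NN$. Since $\sum_ku(kh)=\infty$, there is a least integer $N>r$ such that
\[
\sum_{k=r+1}^Nu(kh)\ge\sum_{k=1}^ru(kh).
\]
For $y=(y_k)_{k=1}^N\in\FF^N$ put
\[
\sigma(y)=\sum_{k=1}^ry_k-\sum_{k=r+1}^Ny_k,\qquad
\nu_j(y)=jy_j-\sum_{1\le k\le\gamma j}y_k,\quad 1\le j\le N.
\]
As $\gamma<1$, the functionals $\nu_j$ form a triangular system with nonzero diagonal. Therefore,
\[
\norm{y}=h\max\{\abs{\sigma(y)},\abs{\nu_1(y)},\dots,\abs{\nu_N(y)}\}
\]
is a norm. We call the resulting space $\YY_{h,r}$.

Let us check that the unit vectors of $\YY_{h,r}$ are $L$-QGLC. Let $v=\Ind_{\varepsilon,B}$ with $B\ne\emptyset$, and let $g$ vanish on $B$ and satisfy $\norm{g}_\infty\le1$. Suppose first that $j\in B$, and let $\beta$ be the cardinality of $B\cap[1,\gamma j]$. Then $\abs{\nu_j(v)}\ge j-\beta$, and
\[
\abs{\nu_j(g)}\le\gamma j-\beta\le\gamma(j-\beta)\le\gamma\abs{\nu_j(v)}.
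\]
Hence, $\abs{\nu_j(v)}\le L\abs{\nu_j(v+g)}$. The remaining functionals, namely $\sigma$ and $\nu_j$ with $j\notin B$, have modulus at most $\abs{B}$ at $v$. Taking $n=\max B$, we have
\[
\abs{B}\le n=L(n-\gamma n)\le L\abs{\nu_n(v+g)}.
\]
It follows that $\norm{v}\le L\norm{v+g}$.

We now test the threshold functions on $f=(u(kh))_{k=1}^N\in\Cu$. Since $u$ is non-increasing and $0<u\le1$,
\begin{equation}\label{eq:riemann}
0\le\int_0^xu(s)\,ds-h\sum_{1\le k\le x/h}u(kh)\le h,\quad x\ge0.
\end{equation}
Moreover, by \eqref{eq:u},
\[
x\,u(x)-\int_0^{\gamma x}u(s)\,ds=\min\{1,x/L\},\quad x\ge0.
\]
Applying this identity at $jh$, and \eqref{eq:riemann} at $\gamma jh$, gives $0\le h\nu_j(f)\le1+h$ for all $j$. The minimality of $N$ gives $\abs{\sigma(f)}\le1$. Thus $\norm{f}\le1+h$.

Given $a\in(0,1]$ and $h$, choose $r=\lfloor m(a)/h\rfloor\ge1$. Then $A:=A(f,a)=\{1,\dots,r\}$. Evaluating $\sigma$ and using \eqref{eq:riemann} again,
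\[
\norm{S_A(f)}\ge h\sum_{k=1}^ru(kh)\ge\Phi_L(a)-h,\qquad
a\norm{\Ind_{\varepsilon(f),A}}\ge ahr\ge R_L(a)-h.
\]

Apply Lemma~\ref{lem:transfer} to the family of all the spaces $\YY_{h,r}$. The basis we obtain has $\kql=\phi(1)\le L$. Letting $h\to0$ in the above estimates shows that $\theta\ge\Phi_L$ and $\rho\ge R_L$. By \ref{it:upper}, equality holds throughout, and $\kql=\Phi_L(1)=L$. The last assertion of the theorem follows from Lemma~\ref{lem:asymp}.
\end{proof}

Without local convexity the integrals in Lemma~\ref{lem:key} are no longer available, but a discrete version of the argument survives. Banach spaces are $p$-Banach spaces and $d(L)>L-1$, so the linear dependence on $L$ of the following exponent cannot be improved.

\begin{proposition}\label{prop:p}
Let $0<p\le1$, and set $A_p=(2^p-1)^{-1/p}$ and $C_p=2^{1/p}A_p(\log2)/p$. Every $L$-QGLC basis of a $p$-Banach space satisfies
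\[
\phi(a)\le4^{1/p}L\,a^{-C_pL},\quad 0<a\le1.
\]
\end{proposition}

\begin{proof}
Let $f\in\Cu$, $\varepsilon=\varepsilon(f)$ and $c_n=\abs{\xx_n^*(f)}$. Expanding the scalars $\alpha_n/\alpha$ in base two (cf.\ \cite[Theorem 2.2]{AABW2021}) gives
\begin{equation}\label{eq:binary}
\norm{\sum_{n\in A(f,t)}\alpha_n\varepsilon_n\xx_n}\le A_p\,\alpha\,M_f(t),\quad 0\le\alpha_n\le\alpha.
\end{equation}
Set $\delta=2^{-1/p}/(A_pL)\le1/2$ and $t_k=(1-\delta)^k$, and define
\[
b_k=\bigl(t_{k-1}M_f(t_k)\bigr)^p,\qquad s_k=\norm{f}^p+\frac{1}{2L^p}\sum_{j=1}^kb_j,
\]
with $s_0=\norm{f}^p$. We have
\[
(c_n-t_k)_+=\sum_{j=1}^k\min\{(c_n-t_j)_+,\delta t_{j-1}\},
\]
and the $j$th summand vanishes unless $n\in A(f,t_j)$. Since $(A_p\delta)^p=1/(2L^p)$, inequality \eqref{eq:binary} yields
\begin{equation}\label{eq:top}
\norm{\sum_{n\in E}(c_n-t_k)_+\,\varepsilon_n\xx_n}^p\le s_k-s_0,\quad E\subset\NN,\ k\ge0.
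\end{equation}

For $k\ge1$, define $g$ by \eqref{eq:g} with $t=t_k$ and $\tau=t_{k-1}$. By \eqref{eq:top} and \eqref{eq:binary}, $\norm{g}^p\le s_{k-1}+b_k/(2L^p)=s_k$. Inequality \eqref{eq:gbound} does not require local convexity, so $b_k\le L^ps_k$. Hence $s_k-s_{k-1}\le s_k/2$, and so $s_k\le2^k\norm{f}^p$.

Given $a$, choose $k\ge1$ with $t_k<a\le t_{k-1}$. Then $k-1\le-(\log a)/\delta$. If $A\subset A(f,a)$, we write $S_A(f)$ as the sum of $t_k\Ind_{\varepsilon,A}$ and the vector in \eqref{eq:top} with $E=A$. This gives
\[
\norm{S_A(f)}^p\le b_k+s_k\le2^{k+1}L^p\norm{f}^p\le4L^pa^{-(\log2)/\delta}\norm{f}^p.\qedhere
\]
\end{proof}

\section{Characterization of the threshold functions}\label{sect:char}\noindent
By \cite[Lemma 2.2]{AAB2023}, a nearly unconditional basis of a $p$-Banach space satisfies
\begin{equation}\label{eq:submult}
\phi^p(ab)\le(1-b)^p\phi^p(b)+\phi^p(a)\bigl(1+(1-b)^p\theta^p(b)\bigr)\le3\,\phi^p(a)\phi^p(b)
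\end{equation}
for all $0<a,b\le1$. We show that, up to equivalence, $\phi$ obeys no other restriction, even if the space is required to be Hilbertian.

\begin{theorem}\label{thm:char}
Let $\psi\colon(0,1]\to[1,\infty)$ be non-increasing, and let $1\le q<\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{it:sub} There is $C\ge1$ such that $\psi(ab)\le C\psi(a)\psi(b)$ for all $0<a,b\le1$.
\item\label{it:lq} The space $\ell_q$ has a basis with $\phi\approx\theta\approx\psi$.
\item\label{it:sch} Some reflexive Banach space has a normalized Schauder basis with $\phi\approx\theta\approx\psi$.
\item\label{it:any} Some quasi-Banach space has a basis with $\phi\approx\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of \ref{it:lq} and \ref{it:sch} implies \ref{it:any}. A renorming changes $\phi$ by a bounded factor, so \ref{it:any} implies \ref{it:sub} by the Aoki--Rolewicz theorem and \eqref{eq:submult}.

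Assume \ref{it:sub}. If $\psi$ is bounded, the unit vector systems of $\ell_q$ and $\ell_2$ give \ref{it:lq} and \ref{it:sch}. So we suppose that $\psi$ is unbounded. Set $w_{-1}=0$ and, for $j\ge0$,
\[
w_j=\psi^q(2^{-j}),\qquad n_j=\left\lceil2^{jq}(w_j-w_{j-1})\right\rceil,\qquad W_j=\sum_{i=0}^jn_i2^{-iq}.
\]
Then $w_j\le W_j\le w_j+2\le3w_j$. Hence $(W_j)$ is non-decreasing and unbounded, and with $D=3C^q$ we have
\begin{equation}\label{eq:W}
W_{i+j}\le DW_iW_j,\quad i,j\ge0.
\end{equation}

For $J\in\NN$ put $N_J=n_0+\dots+n_J$. Let $f_J\in\FF^{N_J}$ have $n_j$ coordinates equal to $2^{-j}$ for each $0\le j\le J$. Let $\XX_J$ be $\FF^{N_J}$ with the norm
\[
\norm{x}=\min\left\{\left(\norm{y}_q^q+\abs{\lambda}^q\right)^{1/q}\colon x=y+\lambda f_J,\ y\in\FF^{N_J},\ \lambda\in\FF\right\},
\]
and let $\phi_J$ and $\theta_J$ be its threshold functions. Note that $\norm{f_J}\le1$ and
\begin{equation}\label{eq:sandwich}
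\tfrac12\norm{x}_\infty\le\norm{x}\le\norm{x}_q.
\end{equation}

We first bound $\phi_J(2^{-i})$ for an integer $i\ge0$. Let $\norm{x}_\infty\le1$ and $A\subset A(x,2^{-i})$. Write $f=f_J$, let $x=y+\lambda f$ be an optimal decomposition, and set
\[
E=\{n\colon\abs{\lambda f(n)}\ge2^{-i-1}\}.
\]
If $n\in A\setminus E$, then $\abs{\lambda f(n)}\le\abs{x(n)}/2$, whence $\abs{\lambda f(n)}\le\abs{y(n)}$. Therefore,
\begin{equation}\label{eq:split}
\norm{S_A(x)}\le\norm{S_A(x)}_q\le2\norm{y}_q+\abs{\lambda}\norm{S_E(f)}_q.
\end{equation}
Let $k$ be the least nonnegative integer with $\abs{\lambda}<2^{k+1}$. On $E$ we have $f(n)>2^{-i-k-2}$, so
\[
\norm{S_E(f)}_q^q\le W_{\min\{J,i+k+1\}}.
\]
If $k=0$, this gives $\abs{\lambda}^q\norm{S_E(f)}_q^q\le W_{i+1}\norm{x}^q$. If $k\ge1$, then $\abs{\lambda}\ge2^k$, and we put $l=\min\{k-1,J\}$. Whenever $f(n)\ge2^{-l}$ we have $\abs{\lambda f(n)}\ge2\ge2\abs{x(n)}$, and so $\abs{y(n)}\ge\abs{\lambda f(n)}/2$. Summing over these $n$ gives $\abs{\lambda}^qW_l\le2^q\norm{y}_q^q$. Since $\min\{J,i+k+1\}\le l+i+2$, inequality \eqref{eq:W} yields
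\[
\abs{\lambda}^q\norm{S_E(f)}_q^q\le DW_{i+2}\abs{\lambda}^qW_l\le2^qDW_{i+2}\norm{x}^q.
\]
In both cases, \eqref{eq:split} shows that
\begin{equation}\label{eq:up}
\phi_J(2^{-i})\le2+2(DW_{i+2})^{1/q}.
\end{equation}

Now let $2^{-i-1}<a\le2^{-i}$, and choose $J>i$ with $W_J\ge2W_i$. For $A=A(f_J,a)$ we have
\[
\norm{S_A(f_J)}^q=\min_{\lambda\in\FF}\Bigl(\abs{1-\lambda}^qW_i+\abs{\lambda}^q(W_J-W_i+1)\Bigr)\ge2^{-q}W_i.
\]
Hence $\theta_J(a)\ge W_i^{1/q}/2$. By \ref{it:sub}, both $W_i^{1/q}$ and $W_{i+3}^{1/q}$ are equivalent to $\psi(a)$, with constants independent of $a$. Using \eqref{eq:up} at the level $2^{-i-1}$, we conclude that
\[
\psi\lesssim\sup_J\theta_J\le\sup_J\phi_J\lesssim\psi.
\]
Lemma~\ref{lem:transfer} now gives \ref{it:sch}.

To obtain \ref{it:lq}, let $\XX$ be the $\ell_q$-sum of the spaces $\XX_J$. By \eqref{eq:sandwich}, the unit vectors are a basis of $\XX$, and they satisfy $\phi\approx\theta\approx\psi$. Each $\XX_J$ is the quotient of $\ell_q^{N_J+1}$ by the line through $(f_J,-1)$. So $\XX$ is the quotient of $\ell_q$ by the closed span of a disjointly supported sequence, and such a span is complemented. Thus $\XX$ is isomorphic to an infinite-dimensional complemented subspace of $\ell_q$. Every such subspace is isomorphic to $\ell_q$ by Pe{\l}czy\'nski's theorem \cite{Pel1960}.
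\end{proof}

Theorem~\ref{thm:main} already answers \cite[Problem 8]{AAT2025} in the affirmative. Theorem~\ref{thm:char} provides Hilbertian examples, as well as intermediate rates of growth.

\begin{corollary}
Let $d>0$ and $0<s<1$. Each of the functions
\[
a^{-d},\qquad\exp\bigl((-\log a)^s\bigr),\qquad(1-\log a)^d
\]
is equivalent to the threshold function $\phi$ of a nearly unconditional basis of $\ell_2$.
\end{corollary}

\begin{proof}
All three functions are non-increasing and submultiplicative.
\end{proof}

\section{Renormings of QGLC bases}\label{sect:renorm}\noindent
Given a Banach space $\XX$, \cite[Question 5.2]{AAB2023} asks whether there is a constant $C$ such that every nearly unconditional basis of $\XX$ becomes $C$-QGLC under a suitable equivalent norm, and whether $C$ can be taken close to $1$. The order of growth of $\phi$ is invariant under renormings, so the previous sections give a negative answer.

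\begin{corollary}
Let $L>1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item For each $1\le q<\infty$, the space $\ell_q$ has a nearly unconditional basis that is not $L$-QGLC under any equivalent norm.
\item The basis in Theorem~\ref{thm:main}\ref{it:lower} has $\kql\ge L$ under every equivalent norm.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, use Theorem~\ref{thm:char} to choose a basis with $\phi(a)\approx a^{-L}$. If it were $L$-QGLC for an equivalent norm, Theorem~\ref{thm:main} would give $a^{-L}\lesssim a^{-d(L)}$, contradicting $d(L)<L$. Similarly, if the second part failed, we would have $a^{-d(L)}\lesssim a^{-d(L')}$ for some $1<L'<L$. This is impossible because $d$ is strictly increasing.
\end{proof}

The obstruction disappears for truncation quasi-greedy bases. Recall that $\XB$ is \emph{$K$-truncation quasi-greedy} if
\[
\min_{n\in A}\abs{\xx_n^*(f)}\,\norm{\Ind_{\varepsilon(f),A}}\le K\norm{f}
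\]
whenever $A$ is a nonempty finite set such that $\abs{\xx_n^*(f)}\ge\abs{\xx_k^*(f)}$ for all $n\in A$ and $k\notin A$. Such a basis is $K$-QGLC. The next result is in the spirit of the almost isometrically democratic renormings of greedy bases in \cite{DKOSZ2014}.

\begin{proposition}\label{prop:renorm}
Let $\XB$ be a truncation quasi-greedy basis of a Banach space $\XX$, and let $\epsilon>0$. There is an equivalent norm on $\XX$ for which $\XB$ is $(1+\epsilon)$-truncation quasi-greedy, hence $(1+\epsilon)$-QGLC.
\end{proposition}

\begin{proof}
Suppose that $\XB$ is $K$-truncation quasi-greedy. On the linear span of $\XB$ consider the lattice norm
\[
\norm{g}_u=\sup_{\abs{\alpha_n}\le1}\norm{\sum_n\alpha_n\,\xx_n^*(g)\,\xx_n},
\]
and write $\Ind_A=\sum_{n\in A}\xx_n$. Since $\XB$ is $K$-QGLC, $\norm{\Ind_{\varepsilon,B}}\le K\norm{\Ind_{\varepsilon,A}}$ whenever $B\subset A$. Splitting each $\alpha_n\overline{\varepsilon_n}$ into the positive and negative parts of its real and imaginary parts, we get $\norm{\Ind_A}_u\le4K\norm{\Ind_{\varepsilon,A}}$ by convexity. Hence,
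\[
\norm{\Ind_{A(f,t)}}_u\le\frac{4K^2}{t}\norm{f},\quad f\in\XX,\ t>0.
\]
Choose $t\in(0,1)$ with $(1-t)^{-1}=1+\epsilon$, set $C=4K^2/t$, and define
\[
\norm{x}_0=\inf\left\{C\norm{f}+\norm{g}_u\colon x=f+g,\ g\in\operatorname{span}(\XB)\right\}.
\]
This is a norm, and $\norm{x}\le\norm{x}_0\le C\norm{x}$.

Suppose that $\abs{\xx_n^*(x)}\ge1$ for all $n$ in a finite set $A$, and let $x=f+g$ as above. Then $\abs{\xx_n^*(g)}\ge1-t$ for all $n\in A\setminus A(f,t)$. Therefore, for every choice of signs $\varepsilon$,
\[
\norm{\Ind_{\varepsilon,A}}_0\le\norm{\Ind_A}_u\le\norm{\Ind_{A(f,t)}}_u+\frac{\norm{g}_u}{1-t}\le(1+\epsilon)\bigl(C\norm{f}+\norm{g}_u\bigr).
\]
Taking the infimum gives $\norm{\Ind_{\varepsilon,A}}_0\le(1+\epsilon)\norm{x}_0$, and the result follows by homogeneity.
\end{proof}

\section{Open questions}\label{sect:questions}\noindent
For $p<1$, Theorem~\ref{thm:main} and Proposition~\ref{prop:p} determine the optimal exponent only up to a factor depending on $p$, and only when $L$ stays away from $1$.

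\begin{question}
Let $0<p<1$ and $L\ge1$. What is the infimum of the exponents $d$ such that $\phi(a)\lesssim a^{-d}$ for every $L$-QGLC basis of a $p$-Banach space?
\end{question}

The proof of Theorem~\ref{thm:char} lets us prescribe either the space $\ell_q$ or the Schauder basis property, but not both.

\begin{question}
Is every non-increasing submultiplicative function $\psi\colon(0,1]\to[1,\infty)$ equivalent to the threshold function $\phi$ of a Schauder basis of $\ell_2$?
\end{question}

Finally, $1$-QGLC bases of Banach spaces are truncation quasi-greedy \cite[Proposition 4.2]{AAB2023}. Proposition~\ref{prop:renorm} comes close to a converse.

\begin{question}
Does every truncation quasi-greedy basis of a Banach space become $1$-QGLC under some equivalent norm?
\end{question}

\end{document}
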